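\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\CJ{{\mathcal J}}\def\CK{{\mathcal K}}\def\CC{{\mathcal C}}
\def\SU{{\rm SU}}
\def\ii{{\rm i}}
\def\oh{\tfrac12}

\title{From a linear form on characters\\
to local averages of Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Coquereaux and Zuber, the volume function of Horn's problem,
taken at a compatible triple of highest weights of $\SU(n)$, is a finite rational
combination of neighbouring Littlewood--Richardson coefficients. We give a short
proof. The volume function is the value of a fixed linear form on a product of
three characters, and the relation follows by decomposing that product into
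irreducibles. Dirichlet's integral then shows that the coefficients come from
cutting a cube into finitely many rational polytopes. The cases $n=2,3,4$ serve
as illustrations.
\end{abstract}

\section*{Introduction}

Let $X$ and $Y$ be independent $n\times n$ Hermitian matrices, uniformly
distributed among those with spectra $\alpha$ and $\beta$. Zuber \cite{Z} showed
that the ordered spectrum $\gamma$ of $X+Y$ has, on the hyperplane fixed by the
trace, the density
\begin{equation}\label{horn}
C_n\,\frac{\Delta(\gamma)}{\Delta(\alpha)\Delta(\beta)}\,\CJ_n(\alpha,\beta;\gamma),
\qquad \Delta(x)=\prod_{a<b}(x_a-x_b),
\end{equation}
where $C_n>0$ is a constant and $\CJ_n$ is the Fourier integral (\ref{defJ})
below. Coquereaux and Zuber \cite[Theorem 1]{CZ} then found that on highest
weights $\CJ_n$ is a local average of Littlewood--Richardson (LR) coefficients.
The average is encoded in two polynomials $R_n$ and $\widehat R_n$ on the Cartan
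torus of $\SU(n)$.

The existing proofs follow one of two routes. In \cite{CZ} the integral is folded
onto the torus. This produces $R_n$ and $\widehat R_n$ as multiple series, which
are summed by iterated partial fractions for $n\le 6$. Etingof and Rains
\cite{ER} treat these series for all simple groups by means of
Duistermaat--Heckman measures, and the relation itself is extended beyond
$\SU(n)$ in \cite{CMZ}. The second route is McSwiggen's \cite{McS}, after a
formula of De Concini, Procesi and Vergne. It leads from the formulae of Kirillov
and Harish-Chandra, through Fourier inversion, to an expression of $\CJ_n$ as a
convolution of the multiplicities with a box spline, which is then restricted to
a lattice.

The purpose of this note is to prove the theorem without folding the integral,
without a convolution formula, and without the theory of box splines or of
Duistermaat--Heckman measures. There are two steps.
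First, the relation is formal: $\CJ_n$ depends linearly on the product
$\chi_\lambda\chi_\mu\chi_\nu^*$, so it is enough to decompose that product
(Proposition \ref{linear}). The coefficients that appear are the values
$r_\kappa=\CJ_n(\rho,\rho;\kappa+\rho)$.
Second, the integral giving $r_\kappa$ is an average over a cube of products of
one-dimensional Dirichlet integrals. This shows at once that the $r_\kappa$ are
rational, that finitely many are non zero, and that they are correctly normalized
(Proposition \ref{cube}). Series appear only in Proposition \ref{series}, which
checks that our polynomials are those of \cite{CZ}.

Some of the ingredients have a history. The equality
$r_\kappa=\CJ_n(\rho,\rho;\kappa+\rho)$ is known \cite{CMZ,Coq} as a companion of
the theorem and as a way of computing its coefficients; here it is made the
starting point of the proof. The function $w$ of sec.\,\ref{seccube} is the box
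spline of \cite{ER,McS} written in other coordinates, although we borrow none of
its properties. The link between integrals of cardinal sines and volumes of
pieces of a cube is classical, see \cite{Polya,BBM}. The computation in
sec.\,\ref{secseries} is a version in several variables of Janson's formula for
a rounded random variable \cite[Theorem 2.1]{Janson}.

Sec.\,1 fixes the notations and writes $\CJ_n$ as a linear form. Sec.\,2 contains
the proof and two consequences, and sec.\,3 deals with the lowest values of $n$.

\section{Characters, the function $\CJ_n$ and a linear form}

\subsection{Weights and characters}\label{secchar}

Let $n\ge2$. We write the elements of the Cartan torus $\T_n$ as
$T={\rm diag}(e^{\ii t_a})$ with $\sum_a t_a=0$, and use the coordinates
$u_k=t_k-t_{k+1}$, $1\le k\le n-1$. Vectors $\xi\in\R^n$ are taken modulo
$(1,\dots,1)$. Weights are the classes of integer vectors, and a highest weight
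$\lambda$ is identified with its Young partition, denoted $\ell(\lambda)$ in
\cite{CZ}. We set
\[
\xi\cdot u:=\sum_{a=1}^n\xi_at_a=\sum_{k=1}^{n-1}\xi^{(k)}u_k,\qquad
\xi^{(k)}=\xi_1+\dots+\xi_k-\frac kn(\xi_1+\dots+\xi_n).
\]
The $\xi^{(k)}$ are the components along the simple roots. They are rational if
$\xi$ is a weight, and they are all integers exactly when $\xi$ is in the root
lattice $Q$. For any weight $\theta$, the class $\theta+Q$ is stable under the
symmetric group $S_n$. The Weyl vector $\rho=(n-1,\dots,1,0)$ has
$\rho^{(k)}=k(n-k)/2$, so that $2\rho\in Q$, and $\rho\in Q$ for $n$ odd. A
triple $(\lambda,\mu;\nu)$ of highest weights is \emph{compatible} if
$\lambda+\mu-\nu\in Q$.

With $A_\alpha:=\sum_{P\in S_n}\varepsilon_P\,e^{\ii (P\alpha)\cdot u}$, Weyl's
formulae for the character of the irreducible representation $V_\lambda$ read
\begin{equation}\label{weyl}
A_{\lambda+\rho}=\chi_\lambda\,A_\rho,\qquad
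A_\rho=\prod_{a<b}2\ii\sin\frac{t_a-t_b}2 .
\end{equation}
The characters are orthonormal for the measure $dT$ induced on $\T_n$ by the
normalized Haar measure of $\SU(n)$, and
$\chi_\lambda\chi_\mu=\sum_\nu N_{\lambda\mu}^\nu\chi_\nu$ defines the LR
coefficients. We also recall the usual consequence of (\ref{weyl}). If a finite
combination $B$ of the $e^{\ii\xi\cdot u}$, $\xi\in\theta+Q$, is symmetric, then
it is a finite combination of the $\chi_\kappa$, $\kappa\in\theta+Q$, and the
coefficient of $\chi_\kappa$ is that of $e^{\ii(\kappa+\rho)\cdot u}$ in
$A_\rho B$.

\subsection{The function $\CJ_n$}

Once its three sums over $S_n$ are collected, the definition given in
\cite[sec.\,1.3.1]{CZ} is
\begin{equation}\label{defJ}
\CJ_n(\alpha,\beta;\gamma)=\frac1{n!}\int_{\R^{n-1}}\frac{d^{n-1}u}{(2\pi)^{n-1}}\;
\frac{A_\alpha\,A_\beta\,A_\gamma^*}{\Delta(\ii t)} .
\end{equation}
Introduce the even function, symmetric in the $t_a$,
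\[
\Phi(u):=\frac{A_\rho}{\Delta(\ii t)}=\prod_{a<b}S(t_a-t_b),\qquad
S(x):=\frac{\sin(x/2)}{x/2}=\int_{-1/2}^{1/2}e^{\ii sx}\,ds ,
\]
and the linear form on finite combinations of characters
\[
L(f):=\frac1{n!}\int_{\R^{n-1}}\frac{d^{n-1}u}{(2\pi)^{n-1}}\;f\,|A_\rho|^2\,\Phi .
\]
By (\ref{weyl}), for any three highest weights,
\begin{equation}\label{JL}
\CJ_n(\lambda+\rho,\mu+\rho;\nu+\rho)=L(\chi_\lambda\chi_\mu\chi_\nu^*).
\end{equation}

Integrals over $\R^{n-1}$ and sums over $\Z^{n-1}$ are understood as limits over
$[-M,M]^{n-1}$. For $n=2$ this is the principal value, as in \cite{CZ}, and its
existence follows from (\ref{dirichlet}) and (\ref{fourier}) below. For $n\ge3$
the convergence is absolute. Indeed, put $u_n=t_n-t_1$ and
$\sigma(x)=\min(1,2/|x|)$. The smallest of $n$ positive numbers is at most the
geometric mean of the others, so
\begin{equation}\label{bound}
|\Phi(u)|\le\prod_{l=1}^n\sigma(u_l)\le\sum_{k=1}^n\ \prod_{l\ne k}\sigma(u_l)^{n/(n-1)} .
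\end{equation}
Any $n-1$ of the $u_l$ form a unimodular system of coordinates, hence each term
is integrable, and is summable over $u+2\pi\Z^{n-1}$. For every $n$ we may
therefore permute the $t_a$, or change $u$ into $-u$, under the integral sign.

\section{From the linear form to Littlewood--Richardson coefficients}

\subsection{Decomposing the product of characters}

For each highest weight $\kappa$, define
\begin{equation}\label{defr}
r_\kappa:=\CJ_n(\rho,\rho;\kappa+\rho)=L(\chi_\kappa^*)=L(\chi_\kappa).
\end{equation}
The second equality is (\ref{JL}) for $\lambda=\mu=0$, and the third is the
substitution $u\to-u$. In particular $r_\kappa$ is real, and
$r_{\bar\kappa}=r_\kappa$ for the conjugate weight $\bar\kappa$.

\begin{proposition}\label{linear}
For any highest weights $\lambda,\mu,\nu$,
\[
\CJ_n(\lambda+\rho,\mu+\rho;\nu+\rho)
=\sum_\kappa r_\kappa\int_{\T_n}dT\,\chi_\lambda\chi_\mu\chi_\nu^*\chi_\kappa^*
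=\sum_{\kappa,\nu'}r_\kappa\,N_{\lambda\mu}^{\nu'}N_{\kappa\nu}^{\nu'} ,
\]
and only finitely many $\kappa$, all in $\lambda+\mu-\nu+Q$, contribute.
\end{proposition}

\begin{proof}
Decompose $V_\lambda\otimes V_\mu\otimes V_\nu^*$ into irreducibles:
\[
\chi_\lambda\chi_\mu\chi_\nu^*=\sum_\kappa m_\kappa\chi_\kappa,\qquad
m_\kappa=\int_{\T_n}dT\,\chi_\lambda\chi_\mu\,(\chi_\kappa\chi_\nu)^*
=\sum_{\nu'}N_{\lambda\mu}^{\nu'}N_{\kappa\nu}^{\nu'} .
\]
The sum is finite and all its $\kappa$ lie in $\lambda+\mu-\nu+Q$. Now apply $L$,
and use (\ref{JL}) and (\ref{defr}).
\end{proof}

\noindent{\bf Remark.} If one grants the interpretation (\ref{horn}), this is
already a local relation with non negative coefficients. For $n\ge3$ the function
$\gamma\mapsto\CJ_n(\rho,\rho;\gamma)$ is continuous by (\ref{bound}). Up to a
positive factor it is the density of the spectrum of $X+Y$, for $X$ and $Y$ of
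spectrum $\rho$. Hence $r_\kappa\ge0$, and the triangle inequality gives
$r_\kappa=0$ for $\|\kappa+\rho\|>2\|\rho\|$ (Euclidean norms of the traceless
representatives). The proof of Theorem \ref{main} will not rely on this remark.

\subsection{The coefficients $r_\kappa$ and a dissection of the cube}\label{seccube}

There are $d=(n-1)(n-2)/2$ pairs $(a,b)$ with $1\le a$ and $a+2\le b\le n$. Let
$\CC=[-\oh,\oh]^d$ be the cube with coordinates $s_{ab}$ labelled by these pairs;
for $n=2$ it is a point of mass 1. In $\Phi$, keep the factors
$S(u_1),\dots,S(u_{n-1})$ and write the $d$ others as integrals. Since
$t_a-t_b=u_a+\dots+u_{b-1}$, this gives
\begin{equation}\label{factor}
\Phi(u)=\int_\CC ds\ \prod_{k=1}^{n-1}S(u_k)\,e^{\ii y_k(s)u_k},\qquad
y_k(s):=\sum_{\substack{a\le k<b\\ b\ge a+2}}s_{ab},
\end{equation}
in which the variables $u_k$ are separated.

Let $h(z)$ be $1$, $\oh$ or $0$ according as $|z|<\oh$, $|z|=\oh$ or $|z|>\oh$.
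For a weight $\xi$, set
\[
w(\xi):=\int_\CC ds\ \prod_{k=1}^{n-1}h\big(y_k(s)-\xi^{(k)}\big).
\]
For $n=2$ this is $h(\xi^{(1)})$. For $n\ge3$ no $y_k$ is constant, so $w(\xi)$
is the volume of the rational polytope
\begin{equation}\label{poly}
\big\{s\in\CC\ :\ |y_k(s)-\xi^{(k)}|\le\oh,\quad k=1,\dots,n-1\big\}.
\end{equation}
Thus $w(\xi)$ is rational. It vanishes for all but finitely many weights, because
the $y_k$ are bounded. Finally $\sum_{m\in\Z}h(z-m)=1$, so the values of $w$ on
any class $\theta+Q$ add up to the volume of $\CC$, which is 1. In other words,
\[
B_\theta(T):=\sum_{\xi\in\theta+Q}w(\xi)\,e^{\ii\xi\cdot u}
\]
is a finite sum with rational coefficients, and $B_\theta(I)=1$.

\begin{proposition}\label{cube}
For every weight $\theta$, one has
$B_\theta=\sum_{\kappa\in\theta+Q}r_\kappa\chi_\kappa$, the sum running over
highest weights. The $r_\kappa$ are rational, and only finitely many are non
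zero.
\end{proposition}

\begin{proof}
Let ${\rm Si}(x)=\int_0^x\frac{\sin v}{v}\,dv$. This function is bounded and
tends to $\pm\pi/2$ at $\pm\infty$. Hence Dirichlet's integral
\begin{equation}\label{dirichlet}
\int_{-M}^M\frac{dx}{2\pi}\,S(x)\,e^{\ii zx}
=\frac{{\rm Si}\big(M(\oh+z)\big)+{\rm Si}\big(M(\oh-z)\big)}{\pi}
\ \xrightarrow[M\to\infty]{}\ h(z)
\end{equation}
is bounded uniformly in $M$ and $z$. Multiply (\ref{factor}) by
$e^{-\ii\xi\cdot u}$, integrate over $[-M,M]^{n-1}$, and let $M\to\infty$ under
the integral over $\CC$:
\begin{equation}\label{wint}
\int_{\R^{n-1}}\frac{d^{n-1}u}{(2\pi)^{n-1}}\;\Phi(u)\,e^{-\ii\xi\cdot u}=w(\xi).
\end{equation}
Since $\Phi$ is symmetric, so are $w$ and $B_\theta$.

The integrand of $\CJ_n(\rho,\rho;\kappa+\rho)$ is
$A_\rho\,\Phi\,A_{\kappa+\rho}^*$. As $A_\rho\Phi$ is antisymmetric, the $n!$
terms of $A_{\kappa+\rho}^*$ contribute equally, and (\ref{wint}) gives
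\begin{equation}\label{rw}
r_\kappa=\sum_{P\in S_n}\varepsilon_P\,w(\kappa+\rho-P\rho).
\end{equation}
This number is rational and vanishes for all but finitely many $\kappa$. For
$\kappa\in\theta+Q$ it is the coefficient of $e^{\ii(\kappa+\rho)\cdot u}$ in
$A_\rho B_\theta$, that is, the coefficient of $\chi_\kappa$ in $B_\theta$.
\end{proof}

\subsection{Comparison with the series of \cite{CZ}}\label{secseries}

Put $\widetilde\Delta(u)=\Delta(t)$ and
$\varpi_n(u)=\prod_{a<b}2\sin\frac{t_a-t_b}2$. In \cite[sec.\,2.2.2]{CZ} the two
polynomials are defined as
\begin{equation}\label{defR}
R_n=\varpi_n(u)\sum_{p\in\Z^{n-1}}\frac{(-1)^{(n-1)\sum_kkp_k}}{\widetilde\Delta(u+2\pi p)},
\qquad
\widehat R_n=\varpi_n(u)\sum_{p\in\Z^{n-1}}\frac{1}{\widetilde\Delta(u+2\pi p)}
\end{equation}
where $\varpi_n\ne0$, and by continuity elsewhere.

\begin{proposition}\label{series}
$R_n=B_0$ and $\widehat R_n=B_\rho$.
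\end{proposition}

\begin{proof}
The shift $u\to u+2\pi p$ multiplies $\varpi_n$ by
$(-1)^{\sum_kk(n-k)p_k}=e^{-2\pi\ii\rho\cdot p}$, and
$k(n-k)\equiv(n-1)k \bmod 2$. Since $\Phi=\varpi_n/\widetilde\Delta$, the two
expressions (\ref{defR}) are
$\sum_pe^{-2\pi\ii\theta\cdot p}\,\Phi(u+2\pi p)$, for $\theta=0$ and
$\theta=\rho$ respectively.

Fix $x\in\R$. The 1-periodic function of $z$ equal to $e^{-\ii xz}$ on
$(-\oh,\oh]$ has Fourier coefficients $S(x+2\pi q)$, $q\in\Z$. It has bounded
variation, so its symmetric Fourier sums are uniformly bounded and converge to
the mean of its one-sided limits \cite[II.8 and III.3]{Zyg}. After multiplication
by $e^{\ii xz}$, this says that
\begin{equation}\label{fourier}
\sum_{q\in\Z}S(x+2\pi q)\,e^{\ii z(x+2\pi q)}=\sum_{m\in\Z}h(z-m)\,e^{\ii mx},
\end{equation}
with partial sums bounded uniformly in $z$. Take $x=u_k$ and
$z=y_k(s)-\theta^{(k)}$, multiply by $e^{\ii\theta^{(k)}u_k}$, form the product
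over $k$, and integrate over $\CC$. By (\ref{factor}) and bounded convergence,
the left side becomes $\sum_pe^{-2\pi\ii\theta\cdot p}\,\Phi(u+2\pi p)$. The
right side becomes $B_\theta$.
\end{proof}

\subsection{The relation between $\CJ_n$ and LR coefficients}

Let $\CK$, resp. $\widehat\CK$, be the set of highest weights $\kappa$ in $Q$,
resp. in $\rho+Q$, such that $r_\kappa\ne0$. The following statement is
Theorem 1 of \cite{CZ}, together with the properties of $R_n$ and $\widehat R_n$
to which that theorem refers. The coefficients called $\hat r_\kappa$ there are
the $r_\kappa$ with $\kappa\in\widehat\CK$.

\begin{theorem}\label{main}
Let $n\ge2$. The sets $\CK$ and $\widehat\CK$ are finite, the $r_\kappa$ are
rational, and the functions (\ref{defR}) are the real symmetric polynomials
\[
R_n=\sum_{\kappa\in\CK}r_\kappa\chi_\kappa,\qquad
\widehat R_n=\sum_{\kappa\in\widehat\CK}r_\kappa\chi_\kappa .
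\]
They take the value 1 at $T=I$, and they coincide for $n$ odd. Let
$(\lambda,\mu;\nu)$ be a compatible triple.

\smallskip\noindent
1. With the rational numbers
$c_{\nu'}^{(\nu)}=\sum_{\kappa\in\CK}r_\kappa N_{\kappa\nu}^{\nu'}$,
\[
\CJ_n(\lambda+\rho,\mu+\rho;\nu+\rho)
=\int_{\T_n}dT\,\chi_\lambda\chi_\mu\chi_\nu^*\,R_n
=\sum_{\nu'}c_{\nu'}^{(\nu)}N_{\lambda\mu}^{\nu'} .
\]
2. If none of $\lambda,\mu,\nu$ lies on a wall of the Weyl chamber then, with the
rational numbers
$\hat c_{\nu'}^{(\nu)}=\sum_{\kappa\in\widehat\CK}r_\kappa N_{\kappa\;\nu-\rho}^{\nu'}$,
\[
\CJ_n(\lambda,\mu;\nu)
=\int_{\T_n}dT\,\chi_{\lambda-\rho}\chi_{\mu-\rho}\chi_{\nu-\rho}^*\,\widehat R_n
=\sum_{\nu'}\hat c_{\nu'}^{(\nu)}N_{\lambda-\rho\;\mu-\rho}^{\nu'} .
\]
The sums run over the finitely many $\nu'$ that occur in the products
$\kappa\otimes\nu$, $\kappa\in\CK$, resp. $\kappa\otimes(\nu-\rho)$,
$\kappa\in\widehat\CK$.
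\end{theorem}

\begin{proof}
Finiteness, rationality, the two expansions and the value at $I$ are given by
Propositions \ref{cube} and \ref{series}. For $n$ odd, $\rho+Q=Q$. The classes
$Q$ and $\rho+Q$ are stable under conjugation and $r_{\bar\kappa}=r_\kappa$ is
real, so $R_n^*=R_n$ and $\widehat R_n^*=\widehat R_n$.

Part 1 is Proposition \ref{linear}, where the contributing $\kappa$ lie in $Q$.
Part 2 is Proposition \ref{linear} for the highest weights
$\lambda-\rho,\ \mu-\rho,\ \nu-\rho$, where they lie in $-\rho+Q=\rho+Q$.
\end{proof}

\noindent{\bf Remark.} Since $r_{\bar\kappa}=r_\kappa$, both polynomials are
combinations of real characters, namely self-conjugate $\chi_\kappa$ and sums
$\chi_\kappa+\chi_{\bar\kappa}$. Both kinds occur in the expressions given in
\cite{CZ} for $n=6$.

\subsection{Two consequences}

\noindent(i) Signs. The Remark after Proposition \ref{linear}, completed by the
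values for $n=2$ in sec.\,3, shows that all the $r_\kappa$ are non negative. This
is Conjecture 1 of \cite{CZ}. It was first proved in \cite{ER}, through a
semi-classical limit of a result of Littelmann.

\medskip
\noindent(ii) Denominators. Let $n\ge3$ and $\xi\in\rho+Q$. In the variables
$v_{ab}=s_{ab}+\oh\in[0,1]$, the inequalities (\ref{poly}) become
\[
\xi^{(k)}+\rho^{(k)}-1\ \le\sum_{\substack{a\le k<b\\ b\ge a+2}}v_{ab}\ \le\ \xi^{(k)}+\rho^{(k)} ,
\]
with integer bounds. Each column of their matrix consists of consecutive 1's and
of 0's, so the matrix is totally unimodular and the polytope has integer vertices
\cite[Ch.\,19]{Sch}. Thus $d!\,w(\xi)$ is an integer, and by (\ref{rw}) so is
$d!\,r_\kappa$ for $\kappa\in\widehat\CK$. The common denominators
$1,\,6,\,360,\,9!$ found in \cite{CZ} for $n=3,\dots,6$ do divide
$d!=1,\,6,\,720,\,10!$.

\section{The lowest values of $n$}

Here characters are labelled by Dynkin indices, and the argument of $w$ by its
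components $\xi^{(k)}$. All the results agree with \cite[sec.\,4.2]{CZ}.

\subsection{The cases $n=2$ and $n=3$}

For $n=2$ we have $w=h$, whence $R_2=1$ and
$\widehat R_2=\oh(e^{\ii u_1/2}+e^{-\ii u_1/2})=\oh\chi_{(1)}$.
For $n=3$ we have $y_1=y_2=s_{13}\in[-\oh,\oh]$. The polytope of $\xi=0$ is the
whole of $\CC$, and $R_3=\widehat R_3=1$.

\subsection{The case $n=4$}

With $(a,b,c)=(s_{13},s_{24},s_{14})$, we have $y=(a+c,\ a+b+c,\ b+c)$.

For $\xi=(\oh,1,\oh)$ the polytope (\ref{poly}) is the corner $a+b+c\ge\oh$ of
the cube, of volume $\frac16$. The six images of $\xi$ under $S_4$ exhaust the
total mass, so
\[
\widehat R_4=\tfrac16\,\chi_{(0,1,0)} .
\]

For $\xi\in Q$, $w(\xi)\ne0$ forces $|\xi^{(k)}|\le1$. The only dominant
possibilities are $0$ and the highest root $(1,1,1)$. The polytope of the latter
is cut out by $a+c\ge\oh$ and $b+c\ge\oh$, and has volume
$\int_0^{1/2}c^2\,dc=\frac1{24}$. The twelve roots therefore carry half of the
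mass, and
\[
R_4=\tfrac12+\tfrac1{24}\big(\chi_{(1,0,1)}-3\big)=\tfrac1{24}\big(9+\chi_{(1,0,1)}\big).
\]

\end{document}
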